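\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Conformal--harmonic maps from the squared distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'erard proved that in every even dimension $n$ there is a conformally
invariant energy for maps into a Riemannian manifold, whose Euler--Lagrange
equation is elliptic of order $n$. We give a short proof that uses no
Poincar\'e metric and solves no nonlinear equation. The energy is obtained by
applying a linear conformally covariant operator to the squared distance of
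the target, and its gradient by applying the same operator to the inverse of
the exponential map. The linear operator is read off from the kernel of the
projection onto exact forms of middle degree.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $n$, $(N,h)$
is a Riemannian manifold, and maps are smooth. The differential $T\varphi$ of
$\varphi:M\to N$ is a $1$--form with values in $\varphi^*TN$. We write $d$ for
the covariant derivative of sections of this bundle, $\delta$ for its adjoint,
and $\Delta=\delta d$ for the Laplacian on functions. The Dirichlet energy
\[
 E_g(\varphi)=\frac12\int_M|T\varphi|^2\,dvol_g
\]
has gradient $\delta T\varphi$, whose zeros are the harmonic maps. When $n=2$
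it is unchanged if $g$ is replaced by $\overline g=e^{2\omega}g$. When $n>2$
it is not even invariant under constant rescalings.

For real functions and even $n$, the invariance is restored by passing to
order $n$. Graham, Jenne, Mason and Sparling \cite{GJMS} constructed a
conformally covariant operator with leading part $\Delta^{n/2}$, the critical
GJMS operator. B\'erard \cite{BerardNote,Berard} obtained the analogue for
maps. In dimension $4$ the resulting equation has been studied by Biquard and
Madani \cite{BM}, among others. There is also an extrinsic version, which
depends on an embedding of $N$ in a Euclidean space (see Gastel and Nerf
\cite{GN}).

Our purpose is to give a simpler proof of B\'erard's theorem
\cite[Th\'eor\`eme~1.1]{Berard}. We state it together with the transformation
law, the gradient formula and the leading terms found in
\cite[Th\'eor\`emes~3.1 and~4.1]{Berard}. By a \emph{curvature term} we mean a
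universal polynomial in $T\varphi,\dots,\nabla^{n-2}T\varphi$ and in the
curvature tensors $R^g$, $R^h$ and their covariant derivatives, in which every
monomial has a curvature factor. Such a term has order less than $n$ in
$\varphi$. The sign $\equiv$ means equality up to a curvature term, or, between
integrals, up to the integral of one.

\begin{thrm}[B\'erard]\label{main}
Let $n$ be even. There are a functional $\E_g$ on $C^\infty(M,N)$ and a
differential operator $\varphi\mapsto H_g(\varphi)\in\Gamma(\varphi^*TN)$ with
the following properties.
\begin{enumerate}[\rm(1)]
\item If $\overline g=e^{2\omega}g$, then $\E_{\overline g}=\E_g$ and
 $H_{\overline g}=e^{-n\omega}H_g$.
\item The gradient of $\E_g$ is $H_g$.
\item $H_g(\varphi)\equiv(\delta d)^{n/2-1}\delta T\varphi$. In particular,
 the equation $H_g(\varphi)=0$ of the critical points is a semilinear elliptic
 system of order $n$.
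\item If $n\geq4$, then $\E_g(\varphi)\equiv\frac12\int_M
 \langle(\delta d)^{n/2-2}\delta T\varphi,\delta T\varphi\rangle\,dvol_g$.
\end{enumerate}
\end{thrm}

Following \cite{Berard}, the critical points of such a functional are called
\emph{conformal--harmonic maps}.

B\'erard's proof starts from the formal solution of the Einstein equation due
to Fefferman and Graham \cite{FG}, in Graham's normal form \cite{Graham}. On
this $(n+1)$--dimensional manifold he solves the harmonic map equation order by
order until a logarithm appears, renormalises the energy of the solution, and
differentiates the result along a family of solutions.

We replace all of this by two formulas. Let $P_g$ be a self-adjoint conformally
covariant operator on functions, with leading part $\Delta^{n/2}$ and
$P_g1=0$. Put
\begin{align}
 H_g(\varphi)(x)&=P_g\big(\exp_{\varphi(x)}^{-1}\circ\,\varphi\big)(x),
 \label{defH}\\
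 \E_g(\varphi)&=-\frac14\int_M
 P_g\big(\dist_h(\varphi(x),\varphi(\cdot))^2\big)(x)\,dvol_g(x).
 \label{defE}
\end{align}
The expressions to which $P_g$ is applied do not involve $g$, so conformal
invariance is immediate. The gradient of the squared distance is $-2\exp^{-1}$,
so $H_g$ is the gradient of $\E_g$. Sections \ref{sec:maps} and
\ref{sec:energy} give the details.

One could take for $P_g$ the critical GJMS operator, but its construction rests
on \cite{FG}. We therefore build a suitable $P_g$ directly in Section
\ref{sec:operator}, from the Hodge theorem and the expansion of the kernel of a
pseudodifferential operator. The proof of Theorem \ref{main} then quotes no
result from conformal geometry.

In dimension $2$ the functional \eqref{defE} is the Dirichlet energy. If $P_g$
is chosen to be the GJMS operator, then $H_g$ is that operator on real
functions, as in \cite{Berard}. For a curved target the lower order terms of
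\eqref{defE} differ in general from B\'erard's. In dimension $4$ we compute the
difference, which is the integral of a pointwise conformal invariant, and so
recover his functional exactly (Theorem \ref{dim4}). We neither use nor reprove
the expansions on the Poincar\'e manifold by which he reaches Theorem
\ref{main}, and we make no claim about the further results of \cite{Berard}
that depend on his particular lower order terms.

The idea of extracting a conformally covariant operator from the projection
onto exact forms of middle degree is due to Connes \cite[Chapter~IV]{Connes}.
Ugalde \cite{Ugalde} carried it out in every even dimension with the Wodzicki
residue. Section \ref{sec:operator} is a version of their construction in terms
of kernels, in which the leading term comes from positivity instead of a
computation with symbols. Residues of integrals that diverge on the diagonal
appear in the work of Brylinski \cite{Brylinski} and of O'Hara and Solanes
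\cite{OS}, and the change of cut-off is handled as in \cite{Graham}. At order
two, describing the energy by squared distances is familiar from Korevaar and
Schoen \cite{KS}, and averaging $\exp^{-1}$ from Karcher \cite{Karcher}. We
have not found \eqref{defH} and \eqref{defE} in the literature for operators of
higher order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The linear operator}\label{sec:operator}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $n$ is even. A \emph{curvature polynomial} is a universal
polynomial without constant term in a curvature tensor and its covariant
derivatives. Recall that at the centre of normal coordinates, the derivatives
of positive order of the metric, and hence all Taylor coefficients of the
Christoffel symbols, are curvature polynomials \cite{ABP}. In such coordinates
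we write $\Delta_0=-\sum_i\partial_i^2$.

\begin{definition}\label{critical}
A \emph{critical operator} assigns to each metric $g$ a linear differential
operator $P_g$ on $C^\infty(M)$ such that:
\begin{enumerate}[(i)]
\item in normal coordinates centred at any point $x$,
\[
 P_gf(x)=\Delta_0^{n/2}f(0)+\sum_{0<|\alpha|<n}c_\alpha\,\partial^\alpha f(0),
\]
where the $c_\alpha$ are curvature polynomials of $g$ at $x$;
\item $P_g$ is formally self-adjoint with respect to $dvol_g$;
\item $P_{\overline g}=e^{-n\omega}P_g$ for $\overline g=e^{2\omega}g$.
\end{enumerate}
\end{definition}

\begin{thrm}[compare \cite{GJMS,Ugalde}]\label{linear}
A critical operator exists in every even dimension.
\end{thrm}

\subsection{A conformal kernel}

Let $\Pi$ be the $L^2$--orthogonal projection of the forms of degree $n/2$ onto
the exact ones. In this degree the $L^2$ product is conformally invariant, so
$\Pi$ depends only on the conformal class of $g$. We need two standard facts
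(see \cite[Chapter~7]{Taylor} for the calculus).

\begin{enumerate}[(a)]
\item By the Hodge theorem $\Pi=d\delta G$, where $G$ is the Green operator of
the Hodge Laplacian. So $\Pi$ is a classical pseudodifferential operator of
order $0$. In a chart its symbol $\sum_{j\geq0}\sigma_{-j}(x,\xi)$ is given by
the parametrix recursion. One has
$\sigma_0=|\xi|^{-2}\,\xi\wedge\iota_\xi$. For $j\geq1$, $\sigma_{-j}$ is a
polynomial without constant term in the derivatives of positive order of $g$ at
$x$, whose coefficients are universal functions of $g(x)$ and $\xi$.

\item The kernel of a classical operator of order $0$ is smooth off the
diagonal. Near the diagonal it equals, locally uniformly in a chart,
\[
 \sum_{j=0}^{n-1}k_j(x,x-y)+O\big(\big|\log|x-y|\big|\big).
\]
Here $k_j(x,\cdot)$ is the restriction to $\mathbb R^n\setminus\{0\}$ of the
inverse Fourier transform of $\sigma_{-j}(x,\cdot)$. It is smooth and
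homogeneous of degree $j-n$.
\end{enumerate}

For $x\neq y$, let $k_g(x,y):\Lambda^{n/2}T_y^*M\to\Lambda^{n/2}T_x^*M$ be the
kernel of $\Pi$ with respect to $dvol_g(y)$, and let
\[
 K_g(x,y)=|k_g(x,y)|_g^2
\]
be the square of its Hilbert--Schmidt norm. Since $\Pi$ is self-adjoint, $K_g$
is symmetric. Passing to $\overline g$ multiplies the kernel by
$e^{-n\omega(y)}$, and multiplies squared Hilbert--Schmidt norms by
$e^{-n\omega(x)+n\omega(y)}$. Therefore
\begin{equation}\label{covK}
 K_{\overline g}(x,y)\,dvol_{\overline g}(y)
 =e^{-n\omega(x)}K_g(x,y)\,dvol_g(y).
\end{equation}

Write $y=\exp_x(r\theta)$ with $|\theta|=1$. Squaring the expansion in (b) and
using Taylor's formula gives, uniformly in $(x,\theta)$,
\begin{equation}\label{expK}
 K_g(x,y)\,dvol_g(y)=r^{-n-1}
 \Big(\sum_{j=0}^{n-1}\kappa_j(x,\theta)\,r^j+O(r^n|\log r|)\Big)dr\,d\theta,
\end{equation}
with smooth $\kappa_j$. Apply (a) in normal coordinates centred at $x$. For
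$j\geq1$ it shows that $\kappa_j$ is a curvature polynomial, with coefficients
depending on $\theta$. It also shows that $\kappa_0=|k_0|^2$ comes from the
Euclidean symbol $\sigma_0$. This symbol is $O(n)$--equivariant, so $\kappa_0$
is a constant depending only on $n$. Moreover $\kappa_0>0$. Otherwise the
inverse Fourier transform of $\sigma_0$ would be supported at the origin, and
$\sigma_0$ would be a polynomial of degree $0$. But $\sigma_0$ is not constant:
it fixes $e^1\wedge\dots\wedge e^{n/2}$ for $\xi=e^1$ and kills it for
$\xi=e^n$.

\subsection{Proof of Theorem \ref{linear}}

For $f\in C^\infty(M)$ and small $\varepsilon>0$, set
\[
 I_\varepsilon f(x)=\int_{\dist_g(x,y)>\varepsilon}
 \big(f(y)-f(x)\big)K_g(x,y)\,dvol_g(y).
\]
By \eqref{expK} and Taylor's formula, the integrand near $x$ is
\begin{equation}\label{integrand}
 \Big(\sum_{l=1}^{n}a_l(x,\theta)\,r^{l-n-1}+O(|\log r|)\Big)dr\,d\theta,
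\end{equation}
with smooth $a_l$. Hence, uniformly in $x$, $I_\varepsilon f(x)$ is the sum of
a polynomial in $1/\varepsilon$, a term $A_gf(x)\log(1/\varepsilon)$ and a
bounded remainder. In normal coordinates centred at $x$,
\begin{equation}\label{defA}
 A_gf(x)=\int_{S^{n-1}}a_n\,d\theta
 =\sum_{l=1}^n\frac1{l!}\int_{S^{n-1}}
 \kappa_{n-l}(x,\theta)\,(\theta\cdot\partial)^lf(0)\,d\theta .
\end{equation}
We check that a constant multiple of $A_g$ is a critical operator.

(i) Since $n$ is even, $\int_{S^{n-1}}(\theta\cdot\xi)^n\,d\theta$ is a
positive multiple of $|\xi|^n$. The term $l=n$ of \eqref{defA} is therefore
$c\,\Delta_0^{n/2}f(0)$, where $c\neq0$ depends only on $n$. The coefficients
of the other terms are curvature polynomials. So $P_g=c^{-1}A_g$ satisfies (i).

(ii) As $K_g$ and $\dist_g$ are symmetric,
$\int_Mf_1\,I_\varepsilon f_2\,dvol_g=\int_Mf_2\,I_\varepsilon f_1\,dvol_g$.
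Compare the coefficients of $\log(1/\varepsilon)$.

(iii) By \eqref{covK}, it suffices to show that the coefficient of
$\log(1/\varepsilon)$ is unchanged when the ball removed around $x$ is measured
with $\overline g$. The function $\dist_{\overline g}(x,\cdot)^2$ is smooth
near $x$ and has a nondegenerate minimum there. So
$\dist_{\overline g}(x,\exp_xr\theta)/r$ is smooth and positive up to $r=0$. By
the implicit function theorem the new ball is
$\{r\leq\varepsilon\beta(\varepsilon,\theta)\}$, with $\beta$ smooth and
positive up to $\varepsilon=0$. By \eqref{integrand}, the two integrals differ
by
\[
 \int_{S^{n-1}}\Big(\sum_{l=1}^{n-1}a_l\,\varepsilon^{l-n}\,
 \frac{\beta^{l-n}-1}{l-n}+a_n\log\beta\Big)d\theta+o(1).
\]
Expanding $\beta$ in $\varepsilon$, we see that this is a polynomial in
$1/\varepsilon$ plus a bounded function. It contributes no logarithm. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
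\section{The conformal--harmonic map equation}\label{sec:maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a critical operator $P$ and a map $\varphi:M\to N$. For $(x,y)$ near the
diagonal of $M\times M$, put
\[
 u_x(y)=\exp_{\varphi(x)}^{-1}\varphi(y)\in T_{\varphi(x)}N .
\]
This is smooth in $(x,y)$. For fixed $x$, the function $u_x$ takes its values
in a single vector space, so $P_g$ can be applied to it. Thus
$H_g(\varphi)(x)=(P_gu_x)(x)$, which is \eqref{defH}, defines a smooth section
of $\varphi^*TN$.

\begin{thrm}\label{equation}
We have $H_{\overline g}(\varphi)=e^{-n\omega}H_g(\varphi)$ and
$H_g(\varphi)\equiv(\delta d)^{n/2-1}\delta T\varphi$. The equation
$H_g(\varphi)=0$ is semilinear and elliptic of order $n$.
\end{thrm}

\subsection{Proof of Theorem \ref{equation}}

The first identity is (iii), because $u_x$ does not depend on $g$.

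Take normal coordinates centred at $x$ and at $\varphi(x)$. In these
coordinates $\varphi$ is the function $u=u_x$. A component of
$\nabla^{k-1}T\varphi$ equals the corresponding $k$--th partial derivative of
$u$, plus products of lower derivatives of $u$ with at least one Christoffel
symbol of $g$ or $h$, possibly differentiated. At the centre these symbols and
their derivatives are curvature polynomials. By induction on $k$,
\begin{equation}\label{jets}
 \partial_{i_1}\cdots\partial_{i_k}u(0)\equiv
 (\nabla^{k-1}T\varphi)_{i_1\dots i_k}(x),\qquad 1\leq k\leq n .
\end{equation}
With (i), this gives
\[
 H_g(\varphi)(x)\equiv\Delta_0^{n/2}u(0)
 \equiv(\delta d)^{n/2-1}\delta T\varphi(x).
\]
In arbitrary charts, then, the components of $H_g(\varphi)$ are
$\Delta^{n/2}\varphi^a$ plus terms of order less than $n$. The system is
semilinear, with principal symbol $|\xi|^n\,\mathrm{Id}$. \qed

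\subsection{Example}

For $N=\mathbb R$ we have $u_x=\varphi-\varphi(x)$, so that
$H_g(\varphi)=P_g\varphi$. The critical GJMS operator is natural, conformally
covariant, equal to $\Delta^{n/2}$ for flat metrics and zero on constants
\cite{GJMS}, and it is formally self-adjoint \cite{GZ}. It is therefore a
critical operator in the sense of Definition \ref{critical}. With this choice
of $P$, the operator $H_g$ extends the GJMS operator from functions to maps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy}\label{sec:energy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $L$ is a differential operator on $M$ and $F$ is a smooth function near the
diagonal of $M\times M$, we write $L_1F$ and $L_2F$ for the action of $L$ in
the first and in the second variable. The function
\[
 D(x,y)=\dist_h(\varphi(x),\varphi(y))^2=|u_x(y)|^2
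\]
is smooth near the diagonal. With $P=P_g$, formula \eqref{defE} reads
\[
 \E_g(\varphi)=-\frac14\int_M(P_2D)(x,x)\,dvol_g(x).
\]

\begin{thrm}\label{energy}
The functional $\E_g$ depends on $g$ only through its conformal class. For
every $\dot\varphi\in\Gamma(\varphi^*TN)$,
\[
 d_\varphi\E_g(\dot\varphi)
 =\int_M\langle\dot\varphi,H_g(\varphi)\rangle\,dvol_g .
\]
If $n\geq4$, then $\E_g(\varphi)\equiv\frac12J$, where
$J=\int_M\langle(\delta d)^{n/2-2}\delta T\varphi,\delta T\varphi\rangle\,dvol_g$.
\end{thrm}

Theorems \ref{linear}, \ref{equation} and \ref{energy} together prove Theorem
\ref{main}. We shall use self-adjointness in the following form.

\begin{lemma}\label{swap}
If $L$ is formally self-adjoint and $F$ is smooth near the diagonal, then
\[
 \int_M(L_1F)(x,x)\,dvol_g=\int_M(L_2F)(x,x)\,dvol_g .
\]
\end{lemma}

\begin{proof}
After multiplying by a cut-off function equal to $1$ near the diagonal, we may
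assume $F\in C^\infty(M\times M)$. For $F=f_1(x)f_2(y)$ the identity is the
self-adjointness of $L$. Sums of such products are dense in
$C^\infty(M\times M)$, and both sides are continuous in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
The function $D$ does not depend on $g$, and by (iii) the density
$(P_gf)\,dvol_g$ is conformally invariant for every $f$. This proves the first
assertion.

Let $\varphi_t$ be a variation of $\varphi$ with velocity $\dot\varphi$, and
put $F(x,y)=\langle\dot\varphi(x),u_x(y)\rangle$. For nearby points $p,q\in N$,
the gradient of $\dist_h(\cdot,q)^2$ at $p$ is $-2\exp_p^{-1}q$. Hence
\[
 \partial_tD(x,y)\big|_{t=0}=-2F(x,y)-2F(y,x).
\]
By Lemma \ref{swap},
\[
 d_\varphi\E_g(\dot\varphi)=\frac12\int_M(P_2F+P_1F)(x,x)\,dvol_g
 =\int_M(P_2F)(x,x)\,dvol_g,
\]
and $(P_2F)(x,x)=\langle\dot\varphi(x),H_g(\varphi)(x)\rangle$ by the
definition of $H_g$.

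It remains to find the leading term. In the coordinates of \eqref{jets},
property (i) gives $(P_2D)(x,x)\equiv\Delta_0^{n/2}\langle u,u\rangle(0)$.
Distribute the $n$ derivatives of $\Delta_0^{n/2}$ over the two factors. There
are $\binom na$ ways of giving $a$ of them to the first factor. The cases $a=0$
and $a=n$ contribute nothing, since $u(0)=0$. In each remaining term, use
\eqref{jets} to pass to covariant derivatives, integrate over $M$, and move
$a-1$ derivatives from the first factor to the second by parts. Reordering the
derivatives produces only curvature terms, by the Ricci identity and the
symmetry of $\nabla T\varphi$. Up to these, the term equals
\[
 (-1)^a\int_M\big\langle T\varphi,\,d(\delta d)^{n/2-2}\delta T\varphi
 \big\rangle\,dvol_g=(-1)^aJ .
\]
Since $n$ is even, $\sum_{a=1}^{n-1}(-1)^a\binom na=-2$. So
$\E_g(\varphi)\equiv\frac12J$.
\end{proof}

\begin{remark}
If $N$ is embedded in a Euclidean space and $\dist_h$ is replaced by the
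chordal distance, then \eqref{defE} becomes the extrinsic energy
$\frac12\int_M\langle\varphi,P_g\varphi\rangle\,dvol_g$. It is the use of the
geodesic distance that makes $\E_g$ intrinsic.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Low dimensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is not needed for Theorem \ref{main}. It compares \eqref{defE}
with the known functionals. We use the fact that $D(x,\cdot)=|u_x|^2$ has a
critical point at $x$, with Hessian $2\varphi^*h$.

\subsection{Dimension $2$}

Take $P=\Delta$. Then $(\Delta_2D)(x,x)=-2|T\varphi|^2$, so that $\E_g=E_g$ and
$H_g(\varphi)=\delta T\varphi$.

\subsection{Dimension $4$}

Take for $P$ the Paneitz operator $\Delta^2+\delta Bd$, where
$B=\frac23\scal g-2\ric$. It is the critical GJMS operator in this dimension.
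Let $Q(a,b)=\langle R^h(a,b)b,a\rangle$, with the sign that makes $Q$
nonnegative on round spheres, and let $(e_i)$ be an orthonormal frame for $g$.

\begin{thrm}\label{dim4}
When $n=4$,
\begin{align*}
 \E_g(\varphi)={}&\frac12\int_M\big(|\delta T\varphi|^2
 +\langle B,\varphi^*h\rangle\big)\,dvol_g\\
 &+\frac13\int_M\sum_{i,j}Q\big(T\varphi(e_i),T\varphi(e_j)\big)\,dvol_g .
\end{align*}
\end{thrm}

The first line is the functional of \cite[Th\'eor\`eme~5.1]{Berard}. The
density in the second line is conformally invariant at each point. The
invariance of B\'erard's functional in dimension $4$ therefore follows from
Theorem \ref{energy}.

\begin{proof}
On the diagonal $(\delta Bd)_2D=-2\langle B,\varphi^*h\rangle$, which gives the
term in $B$. By Lemma \ref{swap}, applied to $\Delta$ and $\Delta_2D$, we may
replace $\Delta_2\Delta_2D$ by $\Delta_1\Delta_2D$ under the integral. Fix
$x_0\in M$ and put $u=u_{x_0}$. In normal coordinates centred at
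$\varphi(x_0)$ we have the classical expansion
\[
 \dist_h(a,b)^2=|a-b|^2-\tfrac13Q(a,b)+O\big((|a|+|b|)^5\big).
\]
Substitute $a=u(x)$ and $b=u(y)$. Since $u(x_0)=0$ and
$\Delta u(x_0)=\delta T\varphi(x_0)$, we obtain
\[
 (\Delta_1\Delta_2D)(x_0,x_0)=-2|\delta T\varphi|^2
 -\frac43\sum_{i,j}Q\big(T\varphi(e_i),T\varphi(e_j)\big).
\]
Multiply by $-\frac14$ and integrate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} M. Atiyah, R. Bott and V. K. Patodi, \emph{On the heat equation
and the index theorem}, Invent. Math. \textbf{19} (1973), 279--330.

\bibitem{BerardNote} V. B\'erard, \emph{Un analogue conforme des applications
harmoniques}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 985--988.

\bibitem{Berard} V. B\'erard, \emph{Les applications conforme--harmoniques},
arXiv:1203.5512.

\bibitem{BM} O. Biquard and F. Madani, \emph{A construction of
conformal-harmonic maps}, arXiv:1112.6130.

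\bibitem{Brylinski} J.-L. Brylinski, \emph{The beta function of a knot},
Internat. J. Math. \textbf{10} (1999), 415--423.

\bibitem{Connes} A. Connes, \emph{Noncommutative geometry}, Academic Press,
1994.

\bibitem{FG} C. Fefferman and C. R. Graham, \emph{Conformal invariants},
Ast\'erisque, num\'ero hors s\'erie (1985), 95--116.

\bibitem{GN} A. Gastel and A. J. Nerf, \emph{Minimizing sequences for
conformally invariant integrals of higher order}, Calc. Var. Partial
Differential Equations \textbf{47} (2013), 499--521.

\bibitem{Graham} C. R. Graham, \emph{Volume and area renormalizations for
conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo (2) Suppl.
\textbf{63} (2000), 31--42.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling,
\emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London
Math. Soc. (2) \textbf{46} (1992), 557--565.

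\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal
geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{Karcher} H. Karcher, \emph{Riemannian center of mass and mollifier
smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem{KS} N. J. Korevaar and R. M. Schoen, \emph{Sobolev spaces and harmonic
maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993), 561--659.

\bibitem{OS} J. O'Hara and G. Solanes, \emph{Regularized Riesz energies of
submanifolds}, arXiv:1512.07935.

\bibitem{Taylor} M. E. Taylor, \emph{Partial differential equations II},
Applied Mathematical Sciences 116, Springer, 1996.

\bibitem{Ugalde} W. J. Ugalde, \emph{A construction of critical GJMS operators
using Wodzicki's residue}, Comm. Math. Phys. \textbf{261} (2006), 771--788;
arXiv:math/0403392.

\end{thebibliography}

\end{document}
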